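\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}

\def\gon{\operatorname{gon}}
\def\Pic{\operatorname{Pic}}
\def\Aut{\operatorname{Aut}}
\def\NS{\operatorname{NS}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\length{\operatorname{length}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\Q{{\mathcal Q}}
\def\U{{\mathcal U}}

\begin{document}

\title[Curves on abelian and bielliptic surfaces]{Brill-Noether theory of curves on abelian and bielliptic surfaces: the generic gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the gonality of a general smooth curve in every ample linear system on every complex abelian surface. The same formula is proved on bielliptic surfaces, for all very ample linear systems and for all those of genus at least $24$. We also give a sharp bound on how far the gonality can drop on special smooth members.
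\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A curve moving on a surface $S$ inherits pencils from $S$, and it has further pencils simply because of its genus. It is natural to ask whether these two sources account for its gonality. Even when they do, a second question remains. The degree of an inherited pencil drops each time the curve passes through a base point, so one has to know how many base points can be placed on a general curve.

Among minimal surfaces of Kodaira dimension zero, the regular ones are well understood. For K3 surfaces this is the outcome of the work of Lazarsfeld \cite{la}, Green and Lazarsfeld \cite{gl}, Donagi and Morrison \cite{dm}, Ciliberto and Pareschi \cite{cp} and Knutsen \cite{kn}. For Enriques surfaces, Knutsen and Lopez \cite{kl} found the gonality of a general curve in any linear system.

Less is known in the irregular case. On a general abelian surface, a general curve in the primitive linear system is Brill-Noether general, by results of Paris and of Knutsen, Lelli-Chiesa and Mongardi (see \cite{klm}). Bayer and Li \cite{bali} completed the Brill-Noether theory of that linear system. Moretti \cite{mo} computed the gonality and the dimensions of the loci $W^1_d$ for non-primitive linear systems on simple abelian surfaces. We claim no novelty in the cases covered by these papers. More recently, Luna and Reyes-Ahumada \cite{lr} studied Lazarsfeld-Mukai bundles on abelian surfaces when the general curve is assumed to have maximal gonality. To our knowledge the problem has remained open for arbitrary polarized abelian surfaces, and for bielliptic surfaces. These are the cases treated here.

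\vskip .2cm

From now on $S$ is a complex abelian or bielliptic surface and $q = h^1(\O_S)$, so that $q = 2$ or $q = 1$ respectively. We fix an ample line bundle $L$ such that $|L|$ contains smooth curves. Their genus is $g = \frac12 L^2 + 1$. The contribution of the elliptic fibrations of $S$ is measured as follows, with the convention $\min \emptyset = \infty$.

\begin{defn}
$\varepsilon(L) = \min \{ M.L \ : \ M \in \Pic S, \ M^2 = 0, \ h^0(M) \geq 2 \}$.
\end{defn}

If instead $M$ is ample with $M^2 \geq 4$, the pencils in $|M|$ and in its translates depend on $M^2 - 4 + q$ parameters. One may hope to spend each parameter on moving one base point onto a given curve of $|L|$. This would leave a pencil of degree $M.L - (M^2 - 4 + q)$ on the curve.

\begin{defn}
A line bundle $M$ is {\bf admissible} if $M$ and $L - 2M$ are ample and $M^2 \geq 4$. We set
\[ \mu(L) = \min \{ M.(L - M) + 4 - q \ : \ M \ \mbox{admissible} \}. \]
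\end{defn}

Our main result is that this count is exact, and that there are no other pencils of small degree.

\begin{bthm}
\label{main}
Let $S$ be an abelian or bielliptic surface and let $L$ be an ample line bundle such that $|L|$ contains smooth curves, of genus $g$. If $S$ is bielliptic, assume that $L$ is very ample or that $g \geq 24$. Then a general $C \in |L|$ satisfies
\[ \gon(C) = \min \Big\{ \varepsilon(L), \ \mu(L), \ \Big\lfloor \frac{g+3}{2} \Big\rfloor \Big\}. \]
\end{bthm}

Thus nothing is assumed in the abelian case. On a bielliptic surface finitely many numerical classes are left out, and for those we prove only the inequality $\leq$.

On an abelian surface, $\varepsilon(L)$ is twice the least degree of an elliptic curve. We obtain the following criterion.

\begin{bcor}
\label{abel}
Let $S$ be abelian. A general $C \in |L|$ has gonality $\lfloor \frac{g+3}{2} \rfloor$ if and only if neither of the following occurs:
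\begin{itemize}
\item[(a)] $S$ contains an elliptic curve $\Gamma$ with $4 L.\Gamma \leq g + 1$;
\item[(b)] $L \equiv 2M + D$, with $M$ and $D$ ample, $M^2 \geq 4$ and $D^2 \geq 4$.
\end{itemize}
\end{bcor}

On a bielliptic surface $S = (E_1 \times E_2)/H$ the formula is explicit. Let $n$ be the order of $K_S$ and $\lambda = |H|/n$. The type $(a,b)$ of a line bundle is recalled in \S \ref{basic}.

\begin{bcor}
\label{biell}
Let $S$ be bielliptic and let $L$ be as in Theorem {\rm \ref{main}}, of type $(a,b)$. Then a general $C \in |L|$ satisfies
\[ \gon(C) = \min \Big\{ nb, \ 2 \lambda a, \ a + 2b - 1, \ 2a + b - 1, \ \Big\lfloor \frac{ab}{2} \Big\rfloor + 2 \Big\}. \]
\end{bcor}

We can also control the special members of the linear system.

\begin{bcor}
\label{vargon}
Let $S$ and $L$ be as in Theorem {\rm \ref{main}} and let $k$ be the gonality of a general curve in $|L|$. Every smooth $C \in |L|$ satisfies
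\[ k - (4 - q) \leq \gon(C) \leq k. \]
If $k = \mu(L)$, the lower bound is attained.
\end{bcor}

The proof has three parts. In \S \ref{bundles} we bound the dimension of the family of pencils whose Lazarsfeld-Mukai bundle is stable. The difficulty is that on an irregular surface this bundle may have nonzero $H^1$, and we control it by applying Bogomolov's inequality in ranks three and four. The other pencils are cut out by pencils on $S$. In \S \ref{many} we bound the number of their base points on a general curve, using the incidence count of \cite[\S 4]{kl}. In \S \ref{enough} we prove, by a transversality argument, that the expected number of base points is reached. Theorem \ref{main} is proved in \S \ref{proof}, and Corollary \ref{vargon} in \S \ref{special}, where we also give examples.

\section{Line bundles on abelian and bielliptic surfaces}
\label{basic}

We write $\equiv$ for numerical equivalence and use additive notation for line bundles. We have $K_S \equiv 0$ and $\chi(\O_S) = 0$, and the intersection form is even. As $S$ contains no rational curve, all effective divisors are nef. Hence a line bundle $M$ with $M^2 > 0$ and $M.L \geq 0$ is ample. For ample $M$ we have $h^0(M) = \frac12 M^2$ and $h^1(M) = h^2(M) = 0$.

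We recall the structure of a bielliptic surface $S = (E_1 \times E_2)/H$ from \cite{se}. The finite group $H$ acts on $E_1$ by translations, and on $E_2$ with quotient $\PP^1$. Let $\Phi_1 \cong E_1$ be a general fibre of $S \to \PP^1$ and let $\Phi_2 \cong E_2$ be a fibre of the smooth Albanese map $S \to E_1/H$. The largest multiplicity of a fibre of $S \to \PP^1$ is $n \in \{2,3,4,6\}$, and $\lambda = |H|/n \leq 3$. The classes $\frac1n \Phi_1$ and $\frac1\lambda \Phi_2$ form a basis of $\Pic S$ modulo numerical equivalence. We say that $M$ has {\bf type} $(x,y)$ if $M \equiv \frac{x}{n} \Phi_1 + \frac{y}{\lambda} \Phi_2$. Then
\[ M^2 = 2xy, \qquad M.\Phi_1 = ny, \qquad M.\Phi_2 = \lambda x, \]
and $M$ is ample if and only if $x, y > 0$.

The group $E_1$ acts on $S$ by translations, with stabilizers of order at most $n$. For $M$ ample of type $(x,y)$, consider the homomorphism $E_1 \to \Pic^0 S$ given by $t \mapsto t^*M - M$. Its composition with the restriction $\Pic^0 S \to \Pic^0 \Phi_1$ has degree $(ny)^2$, and the restriction has degree $n\lambda$. Therefore
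\begin{equation}
\label{isog}
E_1 \to \Pic^0 S \ \mbox{ is an isogeny of degree } \ n y^2/\lambda.
\end{equation}

For either kind of surface, let $\{L\}$ be the family of all curves in the systems $|L + P|$, $P \in \Pic^0 S$. It is smooth and irreducible, and
\[ \dim \{L\} = g - 2 + q. \]
Translations permute these linear systems transitively, by \eqref{isog} in the bielliptic case. So a general curve of $|L|$ has the same gonality as a general curve of $\{L\}$.

We will use repeatedly that
\begin{equation}
\label{square}
4 M.(L - M) = L^2 - (L - 2M)^2.
\end{equation}

\begin{lemma}
\label{fixed}
If $M$ is admissible and $|M|$ has a fixed component, then $\varepsilon(L) < M.(L - M)$.
\end{lemma}

\begin{proof}
Write $|M| = |M'| + R$, with $R > 0$ the fixed part. Then $M^2 = (M')^2 + M'.R + M.R > (M')^2$. As $h^0(M') = h^0(M) \geq 2$, the line bundle $M'$ is not ample, so $(M')^2 = 0$. Since $R^2 \geq 0$ and $L - 2M$ is ample, we get $M^2 \leq 2M.R < L.R$. Hence $\varepsilon(L) \leq M'.L = M.L - R.L < M.L - M^2$.
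\end{proof}

\begin{lemma}
\label{four}
Let $S$ be bielliptic.
\begin{itemize}
\item[(i)] If $M$ is admissible and $M^2 > 4$, there is an admissible $M'$ with $(M')^2 = 4$ and $M'.(L - M') < M.(L - M)$.
\item[(ii)] If $M$ is ample, $M^2 = 4$ and the pencil $|M|$ has no fixed component, then its base scheme is curvilinear.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $L$ and $M$ have types $(a,b)$ and $(x,y)$. Then $a > 2x$, $b > 2y$ and $M.(L - M) = bx + ay - 2xy$. Lowering $x$ by one lowers this number by $b - 2y > 0$, and similarly for $y$. By such steps we reach $(2,1)$ or $(1,2)$.

(ii) Otherwise all members of $|M|$ are singular at some point $p$. As $M^2 = 4$, this is the only base point. Suppose that $M$ has type $(2,1)$, and let $\Gamma$ be the elliptic curve supporting a fibre of multiplicity $n$. Then $M.\Gamma = 1$, so $|M|$ has a base point on $\Gamma$ at which its general member is smooth, a contradiction. Suppose that $M$ has type $(1,2)$. By \eqref{isog}, the group of translations preserving $M$ has order $4n/\lambda > n$, so it cannot fix $p$. This is again a contradiction.
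\end{proof}

\section{Pencils and their vector bundles}
\label{bundles}

Degrees and slopes are taken with respect to $L$, and stability means slope stability. For a torsion-free sheaf $\G$ of rank $r$, Riemann-Roch gives
\[ \Delta(\G) := 2r c_2(\G) - (r-1) c_1(\G)^2 = c_1(\G)^2 - 2r \chi(\G). \]
Bogomolov's inequality \cite[Thm.3.4.1]{hl} states that $\Delta(\G) \geq 0$ if $\G$ is semistable.

\begin{lemma}
\label{moduli}
\hfill
\begin{itemize}
\item[(i)] Stable bundles with given rank and numerical Chern classes depend on at most $\Delta + 2$ parameters. If $S$ is bielliptic, the rank is two and $\Delta > 0$, they depend on at most $\Delta + 1$ parameters.
\item[(ii)] If $\G$ is a stable bundle with $\Delta(\G) = 0$ and $\det \G$ ample, then $H^i(\G) = 0$ for $i > 0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The tangent space $\Ext^1(\G,\G)$ to the moduli space has dimension $\Delta + 1 + \dim \Hom(\G, \G \otimes K_S)$. The last term is $1$ if $\G \cong \G \otimes K_S$, and $0$ otherwise. Let $S$ be bielliptic and let $\G \cong \G \otimes K_S$ have rank two. Taking determinants gives $n = 2$. After rescaling, the isomorphism makes $\G$ a module over $\O_S \oplus K_S$. Thus $\G$ is the direct image of a line bundle on the abelian double cover of $S$. Such bundles depend on at most $2 \leq \Delta + 1$ parameters.

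(ii) The stable bundle $\G \otimes K_S^{-1}$ has a Hermite-Einstein metric \cite{do}, which is projectively flat because $\Delta = 0$ \cite[Ch.IV, \S 4]{ko}. After a conformal change its curvature is a K\"ahler form times the identity. Now apply Nakano's vanishing theorem.
\end{proof}

Let $C \in \{L\}$ be smooth, and let $A$ be a base-point free line bundle of degree $d$ on $C$ such that $V = H^0(A)$ has dimension two. The Lazarsfeld-Mukai bundle $\E = \E(C,A)$ \cite{la} is defined by
\[ 0 \longrightarrow \E^* \longrightarrow V \otimes \O_S \longrightarrow A \longrightarrow 0. \]
It has rank two, $c_1(\E) \equiv L$ and $c_2(\E) = d$, so that
\begin{equation}
\label{inv}
\Delta(\E) = 4d - L^2, \qquad \chi(\E) = g - 1 - d = \tfrac14 \big( L^2 - \Delta(\E) \big).
\end{equation}
The pair $(C,A)$ is determined by $\E$ and the two-dimensional subspace $V^* \subseteq H^0(\E)$. Note that
\begin{equation}
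\label{range}
d < \Big\lfloor \frac{g+3}{2} \Big\rfloor \iff 2d \leq g + 1 \iff \Delta(\E) \leq 4.
\end{equation}

The next lemma is in the spirit of \cite{dm}.

\begin{lemma}
\label{induced}
Suppose that there is an exact sequence
\begin{equation}
\label{seq}
0 \longrightarrow N \longrightarrow \E \longrightarrow M \otimes \I_Z \longrightarrow 0,
\end{equation}
where $N$ and $M$ are line bundles, $N.L > 0$, and $Z$ is finite of length $z$. Then $d = M.N + z$, and $|M|$ contains a pencil without fixed components whose base scheme $B$ satisfies
\[ \length(B \cap C) = M.L - d = M^2 - z. \]
In particular, either $M^2 = 0$ and $d \geq \varepsilon(L)$, or $M$ is ample and $M^2 \geq 4$.
\end{lemma}

\begin{proof}
The first equality is the computation of $c_2(\E)$. Fix a basis $a_1, a_2$ of $V$. The composition $M^{-1} \to \E^* \to V \otimes \O_S$ is given by two sections $s_1, s_2 \in H^0(M)$. They satisfy $s_1 a_1 + s_2 a_2 = 0$ on $C$, and their common zero scheme $B$ is supported in $C \cup Z$. Since $M.L < L^2$, no member of $|M|$ contains $C$. So $B$ is finite.

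If $s_1$ and $s_2$ were linearly dependent, $M$ would be trivial, contradicting $H^0(\E^*) = 0$. Hence they span a pencil. On $C$ we have $(s_1, s_2) = t \cdot (a_2, -a_1)$, with $t$ a nonzero section of $M_{|C} - A$. Thus $B \cap C$ is the divisor of $t$, which has degree $M.L - d$. If $M^2 = 0$, then $B$ is empty and $d = M.L$.
\end{proof}

We now turn to the stable case. In the rest of this section we assume:
\begin{equation}
\label{star}
L.\Gamma \geq 3 \ \mbox{for every curve} \ \Gamma \subset S, \qquad L^2 \geq 8, \qquad L^2 \geq 10 \ \mbox{if} \ q = 1.
\end{equation}

\begin{defn}
The pair $(C,A)$ is {\bf of stable type} if $2d \leq g + 1$, the bundle $\E$ is stable and, in case $L^2 = 12$, no line bundle $N$ with $N^2 = 2$ and $N.L = 5$ has a nonzero map to $\E$.
\end{defn}

\begin{lemma}
\label{rankthree}
Let $(C,A)$ be of stable type. If
\begin{equation}
\label{ext}
0 \longrightarrow K_S \longrightarrow \G \longrightarrow \E \longrightarrow 0
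\end{equation}
is a nonsplit extension, then $\G$ is stable and $(L^2, \chi(\E))$ is $(12,2)$ or $(8,1)$.
\end{lemma}

\begin{proof}
Set $\ell = L^2$ and $\chi = \chi(\E) = \chi(\G)$. By \eqref{inv} and \eqref{range} we have $4\chi \geq \ell - 4$.

Since $\E$ is stable, every rank one subsheaf of $\G$ has degree less than $\ell/2$. Also, every rank one torsion-free quotient $M \otimes \I_W$ of $\G$ has $M.L \geq 3$. Indeed, if $K_S$ maps to zero in it, then $M.L > \ell/2$ by the stability of $\E$. Otherwise $M - K_S$ is effective. It is nontrivial because \eqref{ext} does not split, so \eqref{star} applies.

Suppose that $\G$ is not stable. There are two cases.

{\bf Case 1}: $\G$ has a rank one torsion-free quotient $M \otimes \I_W$ with $m := M.L \leq \ell/3$.

Let $\G_1$ be the kernel. If $\G_1$ is semistable, set $\delta = 0$. Otherwise let $N_1, N_2$ be the first Chern classes of its Harder-Narasimhan factors, and set $\delta = (N_1 - N_2)^2$. In both cases $4\chi(\G_1) \leq (L - M)^2 + \delta$. Adding $4\chi(M \otimes \I_W) \leq 2M^2$, we find
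\begin{equation}
\label{c1}
2m \leq 4 + 3M^2 + \delta.
\end{equation}
When $\G_1$ is not semistable, we have $0 < (N_1 - N_2).L = 2N_1.L - \ell + m < m$. So in both cases the Hodge index theorem gives $\delta < m^2/\ell \leq m/3$ and $M^2 \leq m/3$. Then \eqref{c1} yields $m < 6$. As $\delta$ and $M^2$ are even, they are both at most $0$. Now \eqref{c1} gives $m \leq 2$, a contradiction.

{\bf Case 2}: there is no such quotient.

Then $\G$ has a saturated invertible subsheaf $N$ with $\nu := N.L \geq \ell/3$. The quotient $\G/N$ is semistable, for otherwise we would be in Case 1. Hence $4\chi \leq (L - N)^2 + 2N^2$, so that
\[ 2\nu \leq 4 + 3N^2. \]
Since $\nu > 2$, we have $N^2 \geq 2$. Since $\nu < \ell/2$, we have $N^2 \leq \nu^2/\ell < \nu/2$. It follows that $\nu < 8$, then that $N^2 = 2$, and then that $\nu = 5$. Finally $2\nu < \ell \leq \nu^2/2$ gives $\ell = 12$. The map $N \to \E$ is nonzero, which is excluded for a pair of stable type.

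Therefore $\G$ is stable, and Bogomolov's inequality gives $6\chi \leq \ell$. Together with $4\chi \geq \ell - 4$ and $\ell \geq 8$, this leaves the two stated possibilities.
\end{proof}

We can now count parameters, as is done for K3 surfaces in \cite{cp, af}.

\begin{prop}
\label{stable}
Under assumption \eqref{star}, the pairs $(C,A)$ of stable type depend on fewer than $\dim \{L\}$ parameters.
\end{prop}

\begin{proof}
Stable bundles of positive slope have $H^2 = 0$. Consider first the pairs with $H^1(\E) = 0$. For these $h^0(\E) = g - 1 - d$, so $V^*$ moves in a Grassmannian of dimension $2(g - 3 - d)$. We have
\[ \Delta(\E) + 2(g - 3 - d) = 2d - 4. \]
This number is at most $g - 3$, and it equals $g - 5$ if $\Delta(\E) = 0$. By Lemma \ref{moduli}(i), these pairs depend on at most $g - 3 + q$ parameters, as required.

Suppose now that $H^1(\E) \neq 0$. By Serre duality there is a nonsplit extension \eqref{ext}, and Lemma \ref{rankthree} applies. Observe that if $H^1(\G) = 0$, then $H^1(\E)$ injects into $H^2(K_S)$, so that $h^1(\E) = 1$.

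{\bf Case 1}: $L^2 = 12$ and $\chi(\E) = 2$.

Here $\Delta(\G) = 0$. By Lemma \ref{moduli}, the bundle $\G$ depends on at most two parameters, $H^1(\G) = 0$ and $h^0(\G \otimes K_S^{-1}) = 2$. So $\E$ depends on at most three parameters and $h^0(\E) = 3$. The pairs depend on at most $5 < 5 + q = \dim \{L\}$ parameters.

{\bf Case 2}: $L^2 = 8$ and $\chi(\E) = 1$.

Here $S$ is abelian, $\dim \{L\} = 5$ and $\Delta(\G) = 2$. If $H^1(\G) = 0$, then $h^0(\G) = 1$ and $h^0(\E) = 2$. So $\G$ determines $(C,A)$, and we get at most four parameters.

If $H^1(\G) \neq 0$, choose a nonsplit extension
\begin{equation}
\label{ext2}
0 \longrightarrow \O_S \longrightarrow \G' \longrightarrow \G \longrightarrow 0.
\end{equation}
The bundle $\G'$ has rank $4$, degree $8$, $\chi(\G') = 1$ and $\Delta(\G') = 0$. We claim that it is stable.

We first check that each nonzero torsion-free quotient $\Q$ of $\G'$ has degree at least $3$. The inverse image of $V^* \otimes \O_S \subset \E$ in $\G'$ has rank four and is an iterated extension of copies of $\O_S$. Its image in $\Q$ has full rank, so $c_1(\Q)$ is effective or zero. Suppose it is zero. The cokernel of $\O_S \to \Q$ is then a quotient of $\G$ of degree zero. Since $\G$ is stable of positive slope, this cokernel has finite length. Hence $\O_S \to \Q$ is an isomorphism and \eqref{ext2} splits, a contradiction. So $c_1(\Q).L \geq 3$ by \eqref{star}.

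If $\G'$ is not stable, it has a filtration with at least two semistable factors, of nonincreasing slopes. A factor of rank $r$ and degree $t$ has $\chi \leq t^2/(16r)$, by Bogomolov's inequality and the Hodge index theorem. The last factor has rank at most $3$, slope at most $2$ and degree at least $3$. Hence it has $\chi < 1$, and all the other factors have degree between $1$ and $5$. Those of rank at least two therefore have $\chi < 1$. The first factor has slope at most $3$, because rank one subsheaves of $\G'$ have degree less than $4$. So the factors of rank one have $\chi < 1$ as well. Thus every factor has $\chi \leq 0$, contradicting $\chi(\G') = 1$. The claim is proved.

By Lemma \ref{moduli}, $\G'$ depends on at most two parameters, has no higher cohomology, and has $h^0(\G') = 1$. So $\G'$ determines $\G$, and \eqref{ext2} gives $h^1(\G) = 1$ and $h^0(\G) = 2$. Hence $\E$ depends on at most three parameters. The kernel $\U$ of $\G' \to \E$ is an extension of $\O_S$ by $\O_S$, which is nonsplit because $h^0(\G') = 1$. Therefore $h^1(\E) = h^2(\U) = h^0(\U^*) = 1$ and $h^0(\E) = 2$. So $\E$ determines $(C,A)$, and we get at most three parameters.
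\end{proof}

\section{Base points on a general curve}
\label{base}

\subsection{Bounding the number of base points}
\label{many}

The following count, including the use of the Gorenstein property, adapts the one in \cite[\S 4]{kl}.

\begin{prop}
\label{count}
Let $M$ and $N = L - M$ be ample, and assume that $M - N$ is not numerically equivalent to a nonzero effective divisor. Let $z \in \{0,1\}$, or let $z = 2$ with $S$ bielliptic and $M^2 = 4$. Then a general $C \in \{L\}$ contains no subscheme of length $M^2 - z$ of the base scheme of a pencil without fixed components in the numerical class of $M$.
\end{prop}

\begin{proof}
The pencils in question form a family of dimension at most $M^2 - 4 + q$. Fix one of them, say in $|M|$, with base scheme $B$.

The scheme $B$ is a local complete intersection of length $M^2$. Its local rings have one-dimensional socle, so it has finitely many subschemes of colength at most one. If $z = 2$, then $B$ is curvilinear by Lemma \ref{four}(ii), so it has finitely many subschemes altogether. In all cases there are finitely many $T \subseteq B$ of colength $z$.

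Let $L' \in L + \Pic^0 S$. As $L' - M$ is ample, the Koszul sequence
\[ 0 \longrightarrow L' - 2M \longrightarrow (L' - M)^{\oplus 2} \longrightarrow \I_B \otimes L' \longrightarrow 0 \]
gives
\[ h^1(\I_T \otimes L') \leq h^1(\I_B \otimes L') = h^0(K_S + 2M - L'). \]
By hypothesis the last number is $0$, except when $L' = K_S + 2M$, where it is $1$. Since $q \geq 1$, the curves of $\{L\}$ containing $T$ form a family of dimension at most $\dim \{L\} - (M^2 - z)$. Letting the pencil vary, we obtain a family of curves of dimension at most
\[ \dim \{L\} - (M^2 - z) + (M^2 - 4 + q) = \dim \{L\} - (4 - q - z) < \dim \{L\}. \qedhere \]
\end{proof}

\subsection{Reaching the expected number}
\label{enough}

\begin{prop}
\label{exist}
Let $S$ be abelian and let $M$ be admissible, with $|M|$ free of fixed components. Then a general $C \in \{L\}$ has $\gon(C) \leq M.(L - M) + 2$.
\end{prop}

\begin{proof}
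Set $M^2 = 2h$. The system $|M|$ is base-point free if $h \geq 3$, and has four distinct base points if $h = 2$ \cite[\S 4.1 and \S 10.1]{bl}. So we can choose $s_1, s_2 \in H^0(M)$ such that $Y = \{s_1 = 0\}$ is smooth and $B = \{s_1 = s_2 = 0\}$ consists of $2h$ distinct points. The curve $Y$ has genus $h + 1$, and $B$ is a canonical divisor on it, because $M_{|Y} \cong \omega_Y$.

{\bf Step 1}: {\it choice of $2h - 2$ base points.}

The set $B$ imposes $h$ conditions on $H^0(\omega_Y)$. Choose $T_1 \subset B$ consisting of $h$ points that impose independent conditions. Then
\begin{equation}
\label{T1}
H^0(\omega_Y(-T_1)) = \langle s_{2|Y} \rangle, \qquad h^0(\O_Y(T_1)) = 1.
\end{equation}
Since $\omega_Y(-(B - T_1)) \cong \O_Y(T_1)$, a section of $M$ vanishing on $B - T_1$ restricts on $Y$ to a multiple of $s_2$. It therefore lies in $\langle s_1, s_2 \rangle$. As $h^0(M) = h$, we can choose $T_2 \subset B - T_1$ consisting of $h - 2$ points such that
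\begin{equation}
\label{T2}
H^0(\I_{T_2} \otimes M) = \langle s_1, s_2 \rangle.
\end{equation}
The points of $T_2$ impose independent conditions on $H^0(M)$, hence on $H^0(\omega_Y)$. So $h^0(\O_Y(T_2)) = 1$.

{\bf Step 2}: {\it a curve through $T_1 \cup T_2$ with prescribed tangents.}

Let $D$ be a general translate of the ample line bundle $L - 2M$, and set $N = M + D$. Let $i \in \{1,2\}$ and $p \in B - T_i$. Then $\dim |T_i + p| \leq 1$ on $Y$. So the effective divisors contained in members of $|T_i + p|$ form a family of dimension at most one. On the other hand, $D_{|Y}$ is effective and varies in a two-dimensional family, because $\Pic^0 S \to \Pic^0 Y$ has finite kernel. It follows that
\[ h^1(N_{|Y}(-T_i - p)) = h^0(\O_Y(T_i + p) - D_{|Y}) = 0. \]
Moreover $H^0(N) \to H^0(N_{|Y})$ is surjective, since $H^1(D) = 0$. Hence there is a section $n_i \in H^0(N)$ that vanishes on $T_i$ and at no other point of $B$. The section
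\[ f = s_1 n_2 + s_2 n_1 \]
vanishes on $B$, and
\begin{equation}
\label{df}
df \ \mbox{is a nonzero multiple of} \ ds_i \ \mbox{at each point of} \ T_i.
\end{equation}
In particular $f$ defines a curve $C_0 \in \{L\}$, possibly singular.

{\bf Step 3}: {\it transversality.}

Let $\mathbb G$ be the Grassmann bundle over $\Pic^0 S$ parametrizing pencils in the systems $|M + P|$. It is smooth of dimension $2h - 2$. Let $t_0 = \langle s_1, s_2 \rangle \in \mathbb G$. For $t$ near $t_0$, each $p \in B$ deforms to a base point $p(t)$ of the pencil $t$, depending holomorphically on $t$. After trivializing $M + N$ near $B$, consider the map
\[ t \longmapsto \big( f(p(t)) \big)_{p \in T_1 \cup T_2} \in \mathbb C^{2h-2}. \]
We claim that its differential at $t_0$ is injective.

A tangent vector to $\mathbb G$ is given by a first order deformation $(M_\tau, s_{1,\tau}, s_{2,\tau})$, with $\tau^2 = 0$. Let $\dot p$ be the induced velocity of $p \in B$. If the vector lies in the kernel, then $ds_i(\dot p) = 0$ for all $p \in T_i$, by \eqref{df}.

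The deformation of $Y$ defined by $s_{1,\tau}$ is a section of the normal bundle $M_{|Y} \cong \omega_Y$, whose value at $p \in B$ is $-ds_1(\dot p)$. It vanishes on $T_1$, so by \eqref{T1} it equals $c \, s_{2|Y}$ for a constant $c$. After replacing $s_{1,\tau}$ by $s_{1,\tau} - c \tau s_{2,\tau}$, the curve $Y$ does not move. We may then identify $(M_\tau, s_{1,\tau})$ with the trivial deformation of $(M, s_1)$, and write $s_{2,\tau} = s_2 + \tau s$ with $s \in H^0(M)$. For $p \in T_2$ we have $s(p) = -ds_2(\dot p) = 0$. By \eqref{T2}, $s \in \langle s_1, s_2 \rangle$. So the tangent vector is zero, as claimed.

The differential is therefore an isomorphism. By the implicit function theorem, every $C \in \{L\}$ in an analytic neighbourhood of $C_0$ passes through $2h - 2$ distinct base points of some pencil $t \in \mathbb G$. If $C$ is smooth, it lies in no member of that pencil, since $M.L < L^2$. Hence $\gon(C) \leq M.L - (2h - 2) = M.(L - M) + 2$. As the neighbourhood is Zariski dense in $\{L\}$, the proof is complete.
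\end{proof}

\section{Proof of Theorem \ref{main} and of Corollaries \ref{abel} and \ref{biell}}
\label{proof}

Set $k = \min \{ \varepsilon(L), \mu(L), \lfloor \frac{g+3}{2} \rfloor \}$, and let $d \geq 2$ be the gonality of a general curve of $\{L\}$.

\subsection{The inequality $d \leq k$}

This part does not use the extra hypothesis on bielliptic surfaces. We have $d \leq \varepsilon(L)$ by restricting a pencil, and $d \leq \lfloor \frac{g+3}{2} \rfloor$ by the existence theorem of Brill-Noether theory \cite[Ch.V]{acgh}.

Suppose that $\mu(L)$ is finite, and let $M$ compute it. By Lemma \ref{fixed} we may assume that $|M|$ has no fixed component. If $S$ is abelian, Proposition \ref{exist} gives $d \leq \mu(L)$. If $S$ is bielliptic, then $M^2 = 4$ by Lemma \ref{four}(i), so $\mu(L) = M.L - 1$. The orbit under $E_1$ of a base point of $|M|$ is a curve, and it meets every $C \in \{L\}$. So some translate of the pencil $|M|$ has a base point on $C$, whence $d \leq M.L - 1$.

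\subsection{The inequality $d \geq k$}

Assume that $d < k$, so that $4d \leq L^2 + 4$ by \eqref{range}. Take $C \in \{L\}$ very general. Then the conclusion of Proposition \ref{count} holds on $C$ for all numerical classes at once. Let $A$ be a line bundle of degree $d$ on $C$ with $h^0(A) \geq 2$. Since $d$ is the gonality, $A$ is base-point free and $h^0(A) = 2$. Set $\E = \E(C,A)$.

{\bf Step 1}: {\it the bundle $\E$ is stable.}

Otherwise there is a sequence \eqref{seq} with $(N - M).L \geq 0$. As $d < \varepsilon(L)$, Lemma \ref{induced} shows that $M$ is ample with $M^2 \geq 4$. Since $N^2 = M^2 + (N - M).L > 0$, the line bundle $N$ is ample too. Lemma \ref{induced} and Proposition \ref{count} now give $z \geq 2$. By \eqref{square},
\[ (L - 2M)^2 = L^2 - 4d + 4z \geq 4. \]
Hence $M$ is admissible, and $\mu(L) \leq M.N + 4 - q = d - z + 4 - q$.

Since $d < \mu(L)$, this forces $q = 1$ and $z = 2$. Then $M^2 > 4$ by Proposition \ref{count}. Lemma \ref{four}(i) gives $\mu(L) \leq M.N + 2 = d$, a contradiction.

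{\bf Step 2}: {\it the case where \eqref{star} holds.}

We check that $(C,A)$ is of stable type. Suppose that $L^2 = 12$ and that there is a nonzero map $N \to \E$ with $N^2 = 2$ and $N.L = 5$. The saturation of its image has degree less than $6$, so the image is already saturated. We get a sequence \eqref{seq} with $M$ and $N$ ample, $M^2 = 4$, $M.N = 3$ and $z = d - 3 \leq 1$. As $(M - N).L = 2$, the class of $M - N$ contains no effective divisor, by \eqref{star}. This contradicts Lemma \ref{induced} and Proposition \ref{count}.

Thus a very general curve of $\{L\}$ belongs to a pair of stable type. This contradicts Proposition \ref{stable}.

{\bf Step 3}: {\it the case where \eqref{star} fails and $S$ is bielliptic.}

A very ample $L$ satisfies \eqref{star}, because $S$ contains no line or conic and does not embed in $\PP^3$. So $g \geq 24$, and there is an irreducible curve $\Gamma$ with $L.\Gamma \leq 2$. By the Hodge index theorem $\Gamma^2 = 0$, so $\Gamma$ is the support of a fibre of one of the two fibrations. Hence $\varepsilon(L) \leq \max \{4, 2n\} \leq 12$, and $d \leq 11$. But then $\Delta(\E) \leq 44 - 46 < 0$, contradicting Step 1.

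{\bf Step 4}: {\it the case where \eqref{star} fails and $S$ is abelian.}

Suppose that $d \geq 3$. Then $L^2 \geq 4d - 4 \geq 8$, so there is an irreducible curve $\Gamma$ with $L.\Gamma \leq 2$. It is elliptic by the Hodge index theorem, and the associated fibration makes $C$ a double cover of an elliptic curve. Thus $\varepsilon(L) \leq 4$, so $d = 3$. The Castelnuovo-Severi inequality then gives $g \leq 4$, contradicting $L^2 \geq 8$.

Hence $d = 2$, and $g \geq 3$ by \eqref{range}. Here we use the rigidity of hyperelliptic curves, as in \cite{pi}. After a translation, the hyperelliptic involution of $C$ is induced by $-1_S$. Then $C$ is the inverse image of a rational curve on $S/\pm 1$. The Kummer surface is not uniruled, so it contains only countably many rational curves. Therefore the smooth hyperelliptic curves in $\{L\}$ lie in countably many translation orbits, each of dimension at most $2 < g = \dim \{L\}$. This last contradiction proves Theorem \ref{main}. \qed

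\begin{proof}[Proof of Corollary {\rm \ref{abel}}]
By Theorem \ref{main} and \eqref{range}, the gonality is not maximal exactly when $2\varepsilon(L) \leq g + 1$ or $2\mu(L) \leq g + 1$. The first condition is (a). By \eqref{square}, the second says that $(L - 2M)^2 \geq 4$ for some admissible $M$, which is (b).
\end{proof}

\begin{proof}[Proof of Corollary {\rm \ref{biell}}]
We have $g = ab + 1$ and $\varepsilon(L) = \min \{nb, 2\lambda a\}$. For $M$ of type $(2,1)$ or $(1,2)$, the number $M.(L - M) + 3$ equals $a + 2b - 1$ or $2a + b - 1$ respectively. By Lemma \ref{four}(i), only these two types can compute $\mu(L)$.

It remains to see that such an $M$ does not affect the minimum when it is not admissible. In that case $L - 2M$ is not ample. Neither is $2M - L$, since $ab \geq 5$. So $(L - 2M)^2 \leq 0$, and \eqref{square} gives $M.(L - M) + 3 \geq \frac{ab}{2} + 3$.
\end{proof}

\section{The gonality of special curves}
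\label{special}

\begin{proof}[Proof of Corollary {\rm \ref{vargon}}]
The upper bound follows from semicontinuity. Let $C \in |L|$ be smooth and let $A$ compute its gonality $d$. If $4d \geq L^2$, then $d \geq \frac{g-1}{2} \geq k - 2$.

If $4d < L^2$, then $\E(C,A)$ is not semistable, so there is a sequence \eqref{seq} with $(N - M).L > 0$. By Lemma \ref{induced}, either $d \geq \varepsilon(L) \geq k$, or $M$ is ample with $M^2 \geq 4$ and $M.N \leq d$. In the latter case \eqref{square} gives $(L - 2M)^2 > 0$. So $M$ is admissible, and $d \geq \mu(L) - (4 - q) \geq k - (4 - q)$.

Now assume that $k = \mu(L)$, and let $M$ compute it. By Lemma \ref{fixed}, $|M|$ has no fixed component. The base scheme $B$ of a general pencil in $|M|$ is curvilinear: it is reduced if $S$ is abelian, and Lemma \ref{four} applies if $S$ is bielliptic.

The line bundle $N = L - M$ is the sum of the ample line bundles $M$ and $L - 2M$. So $N^2 \geq 5$ and $N.\Gamma \geq 2$ for all curves $\Gamma$. Since $K_S \equiv 0$, Reider's theorem \cite{re} shows that $N$ is globally generated. Hence so is its quotient sheaf $\I_B \otimes L$ of $N^{\oplus 2}$. By Bertini's theorem, and because $B$ is curvilinear, a general $C \in |\I_B \otimes L|$ is smooth. It has gonality at most $M.L - M^2 = k - (4 - q)$.
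\end{proof}

\subsection{Examples}

The first example is the case of Picard number one, for which see \cite{klm, mo}. It shows that on abelian surfaces the line bundle computing $\mu(L)$ can have arbitrarily large self-intersection. On bielliptic surfaces, as on Enriques surfaces \cite{kl}, self-intersection $4$ is enough.

\vskip .2cm

\noindent {\bf Example 1}. Let $S$ be abelian, with $\NS(S)$ generated by an ample class $\Theta$ of square $2h$, and let $L \equiv m\Theta$. Then $\varepsilon(L) = \infty$. If $h \geq 2$, a general curve in $|L|$ has maximal gonality for $m \leq 2$, and gonality $2h(m-1) + 2$ for $m \geq 3$. If $h = 1$, it has maximal gonality for $m \leq 5$, and gonality $4m - 6$ for $m \geq 5$.

\vskip .2cm

\noindent {\bf Example 2}. Let $S$ be bielliptic with $H = \mathbb Z/6\mathbb Z$, so that $n = 6$ and $\lambda = 1$. Let $L$ have type $(3b, b)$, with $b \geq 3$. Each of the two elliptic fibrations gives pencils of degree $6b$ on the smooth curves of $|L|$. By Corollary \ref{biell}, a general curve has gonality $5b - 1 = \mu(L)$. By Corollary \ref{vargon}, the least gonality of a smooth curve in $|L|$ is $5b - 4$. So the gonality drops by three in this linear system, which cannot happen on an abelian surface or, by \cite{kl}, on an Enriques surface.

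\begin{thebibliography}{ACGH}

\bibitem[ACGH]{acgh} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris.
\textit{Geometry of Algebraic Curves, Volume I}. Springer, New York, 1985.

\bibitem[AF]{af} M.~Aprodu, G.~Farkas.
\textit{Green's conjecture for curves on arbitrary K3 surfaces}.
Compos. Math. \textbf{147}, (2011) 839--851.

\bibitem[BaLi]{bali} A.~Bayer, C.~Li.
\textit{Brill-Noether theory for curves on generic abelian surfaces}.
Pure Appl. Math. Q. \textbf{13}, (2017) 49--76.

\bibitem[BL]{bl} C.~Birkenhake, H.~Lange.
\textit{Complex Abelian Varieties}. Second edition. Springer, Berlin, 2004.

\bibitem[CP]{cp} C.~Ciliberto, G.~Pareschi.
\textit{Pencils of minimal degree on curves on a K3 surface}.
J. Reine Angew. Math. \textbf{460}, (1995) 15--36.

\bibitem[DM]{dm} R.~Donagi, D.~R.~Morrison.
\textit{Linear systems on K3-sections}.
J. Diff. Geom. \textbf{29}, (1989) 49--64.

\bibitem[Do]{do} S.~K.~Donaldson.
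\textit{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}.
Proc. London Math. Soc. \textbf{50}, (1985) 1--26.

\bibitem[GL]{gl} M.~Green, R.~Lazarsfeld.
\textit{Special divisors on curves on a K3 surface}.
Invent. Math. \textbf{89}, (1987) 357--370.

\bibitem[HL]{hl} D.~Huybrechts, M.~Lehn.
\textit{The geometry of moduli spaces of sheaves}. Second edition. Cambridge University Press, 2010.

\bibitem[KL]{kl} A.~L.~Knutsen, A.~F.~Lopez.
\textit{Brill-Noether theory of curves on Enriques surfaces I: the positive cone and gonality}.
Math. Z. \textbf{261}, (2009) 659--690.

\bibitem[KLM]{klm} A.~L.~Knutsen, M.~Lelli-Chiesa, G.~Mongardi.
\textit{Severi varieties and Brill-Noether theory of curves on abelian surfaces}.
J. Reine Angew. Math. \textbf{749}, (2019) 161--200.

\bibitem[Kn]{kn} A.~L.~Knutsen.
\textit{On two conjectures for curves on K3 surfaces}.
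Internat. J. Math. \textbf{20}, (2009) 1547--1560.

\bibitem[Ko]{ko} S.~Kobayashi.
\textit{Differential geometry of complex vector bundles}. Princeton University Press, 1987.

\bibitem[La]{la} R.~Lazarsfeld.
\textit{Brill-Noether-Petri without degenerations}.
J. Diff. Geom. \textbf{23}, (1986) 299--307.

\bibitem[LR]{lr} E.~Luna, G.~Reyes-Ahumada.
\textit{Stability conditions on Lazarsfeld-Mukai bundles over abelian surfaces}.
Preprint arXiv:2611.20308.

\bibitem[Mo]{mo} F.~Moretti.
\textit{Brill-Noether theory and Green's conjecture for general curves on simple abelian surfaces}.
Preprint.

\bibitem[Pi]{pi} G.~P.~Pirola.
\textit{Curves on generic Kummer varieties}.
Duke Math. J. \textbf{59}, (1989) 701--708.

\bibitem[Re]{re} I.~Reider.
\textit{Vector bundles of rank 2 and linear systems on algebraic surfaces}.
Ann. of Math. \textbf{127}, (1988) 309--316.

\bibitem[Se]{se} F.~Serrano.
\textit{Divisors of bielliptic surfaces and embeddings in $\PP^4$}.
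Math. Z. \textbf{203}, (1990) 527--533.

\end{thebibliography}

\end{document}
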